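# An elementary proof of the topological Ax–Lindemann theorem for compact ball quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labourie and Mozes proved that a complex variety crossing the boundary of the unit ball has totally geodesic closure in every compact ball quotient. Their proof rests on Ratner's orbit closure theorem. We give a short self-contained proof that uses no theorem from homogeneous dynamics or ergodic theory.

## 1. Introduction

Let $X\subset\mathbb C^n\subset\mathbb P^n$ be the unit ball and let $G=\operatorname{Aut}X=\mathrm{PU}(1,n)$. Let $\Gamma<G$ be a uniform lattice, possibly with torsion, and let $\pi:X\to\Gamma\backslash X$ be the projection.

A *subspace* of $X$ is a nonempty intersection of $X$ with a projective subspace of positive dimension. A subspace $N$ is *periodic* if its stabilizer $\Gamma_N$ acts cocompactly on it. In that case $\pi(N)$ is a closed totally geodesic Hermitian subspace of $\Gamma\backslash X$.

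**Theorem.** *Let $Z$ be a connected complex manifold, possibly with boundary, and let $\phi:Z\to\mathbb P^n$ be holomorphic and $C^1$ up to the boundary. Suppose that $\phi(Z)$ meets both $X$ and its complement, and that $\phi(\partial Z)\cap X=\emptyset$. Then*
$$\overline{\pi(\phi(Z)\cap X)}=\pi(N),$$
*where $N$ is a periodic subspace of least dimension containing $\phi(Z)\cap X$.*

This contains the main theorem of Labourie and Mozes [LM], in both its affine and its projective form. There $Z$ is compact, $\phi$ is an immersion somewhere, $\phi(Z)$ meets $X$, and $\phi(\partial Z)$ does not. Under these hypotheses $\phi(Z)\subset X$ is impossible, since it would force $\partial Z=\emptyset$ and make $\phi$ constant.

**Previous results.** The statement for Zariski closures of images of algebraic varieties is the hyperbolic Ax–Lindemann theorem. See Ullmo–Yafaev [UY] and Klingler–Ullmo–Yafaev [KUY] for arithmetic lattices, and Mok [Mo] for arbitrary lattices acting on the ball.

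When $\phi(Z)\cap X$ is itself a subspace, the topological statement is a known consequence of Ratner's theorem [Ra]; see [KM, ADM]. The only proof I know of the general statement is that of [LM]. It has three stages:

1. A transverse boundary point is found using Hardt's volume bounds for subanalytic sets, Sard's theorem and Stokes' formula.
2. A family of projective slices reduces the problem to curves, which are compared with their tangent lines along horocycles.
3. Density follows from Ratner's theorem, the Jacobson–Morozov theorem and the classification of noncompact semisimple subgroups of $\mathrm{SU}(1,n)$.

**What is new.** The contribution is the proof. Section 3 replaces the first two stages by an argument on one disc, based on Hopf's boundary lemma. Sections 4 and 5 replace the third stage, *including Ratner's theorem itself*, by calculations with polynomials of degree at most four, Zorn's lemma and Fatou's lemma.

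Section 6 is not needed for the proof. It shows that a reader who grants Ratner's theorem, as [LM] does, can replace Lemma 3 and Section 5 by three paragraphs, still without classifying subgroups.

**Sources of ideas.** Following a horocycle at a generic transverse boundary point is the idea of [LM]. Minimal sets and polynomial drift are due to Margulis [Ma], and were applied to real hyperbolic manifolds by Shah [Sh]. Minimality relative to a compact set is used in [MMO, LO]. Lemma 3 is an elementary instance of the avoidance principle of Dani and Margulis [DM].

## 2. Notation

Except where we say otherwise, we use the Hermitian form $\operatorname{Im}(x_1\bar x_0)-|x'|^2$ on $\mathbb C\times\mathbb C\times\mathbb C^{n-1}$. Writing $(z,w)=[1:z:w]$, we have
$$X=\{(z,w):\operatorname{Im}z>|w|^2\}.$$
Put $o=(i,0)$. The only point of $\partial X$ outside this chart is $\infty=[0:1:0]$.

The stabilizer $P$ of $\infty$ is the semidirect product of the Heisenberg group $H$ with the group generated by the unitary rotations of $w$ and the dilations $a_r(z,w)=(r^2z,rw)$. The elements of $H$ are
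$$h_{\tau,v}(z,w)=(z+\tau+i|v|^2+2i\,w\cdot\bar v,\ w+v),\qquad \tau\in\mathbb R,\ v\in\mathbb C^{n-1}.$$
The elements $u_t=h_{t,0}$ form the centre $U$ of $H$, which is normal in $P$. For $h=h_{\tau,v}$ put
$$h^{[t]}=a_tha_t^{-1}=h_{t^2\tau,\,tv}.$$
For $E\subset\mathbb C^{n-1}$ put $S_E=\{(z,w)\in X:w\in E\}$.

If $N$ is periodic, then $\Gamma_N$ is finitely generated and has limit set $\partial N$. So there are only countably many periodic subspaces. The $\Gamma$-translates of a periodic subspace form a locally finite family, by cocompactness of $\Gamma_N$ and properness of the action of $\Gamma$.

A point of $\partial X$ is *generic* if it lies on the boundary of no proper periodic subspace. A *frame* is a point $y=\Gamma g$ of the compact space $\Gamma\backslash G$. It is *generic* if $g\infty$ is generic. Right multiplication by $P$ preserves genericity.

Given a closed $\Gamma$-invariant set $F\subset X$ and a frame $y=\Gamma g$, put $F_y=g^{-1}F$. Since $F$ is closed,
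$$y_k\to y,\quad x_k\in F_{y_k},\quad x_k\to x\in X\quad\Longrightarrow\quad x\in F_y.\tag{1}$$
We say that $y$ *carries* $E$ if $S_E\subset F_y$.

**Reduction.** Let $N$ be as in the Theorem. By the identity theorem, $\phi(Z)$ lies in the projective span of $N$. Replace $X$ by $N$, and $\Gamma$ by the image of $\Gamma_N$ in $\operatorname{Aut}N$. We may then assume that $\phi(Z)\cap X$ lies in no proper periodic subspace. We must show that the closure $F$ of $\Gamma\cdot(\phi(Z)\cap X)$ in $X$ is all of $X$.

## 3. From the variety to a horocycle

**Proposition 1.** *There is a generic frame $y$ such that every limit point of $yu_t$, as $t\to+\infty$, carries $\{0\}$.*

*Proof.* We begin in the ball model. The open set $\phi^{-1}(X)$ lies in the interior of $Z$, and has a frontier point $p_0\in Z$. Take a small coordinate ball about $p_0$. If $p_0\in\partial Z$, extend $\phi$ to this ball as a $C^1$ map.

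The preimage of each proper periodic subspace has measure zero. So the ball contains a point $p_1\in Z$ such that $\phi(p_1)$ lies in $X$ but in no proper periodic subspace. Let $f:\Delta\to\mathbb C^n$ be the restriction of $\phi$ to the disc cut out by the complex line through $p_0$ and $p_1$. Let $D$ be the component of $\{p\in\Delta\cap Z:\phi(p)\in X\}$ containing $p_1$. The frontier of $D$ in $\Delta$ is nonempty, and $|f|=1$ on it.

Choose a round disc in $D$ that touches this frontier at a point $p$. On that disc $|f|^2$ is subharmonic and less than $1=|f(p)|^2$. Hopf's boundary lemma gives $d|f|^2(p)\ne0$. Hence, near $p$, the set $\{|f|=1\}$ is a $C^1$ arc along which $f$ is transverse to $\partial X$, and $D$ is the side $\{|f|<1\}$.

No subarc maps into the boundary of a proper periodic subspace $N$. Otherwise, for every affine function $\ell$ vanishing on $N$, the function $\ell\circ f$ would extend holomorphically by zero across the subarc, by Morera's theorem. It would then vanish on $D$, contrary to $f(p_1)\notin N$. By Baire's theorem we may therefore move $p$ along the arc so that $f(p)$ is generic.

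Return to the coordinates of Section 2. Choose $g\in G$ with $g\infty=f(p)$, and write $g^{-1}f=[f_0:1:f_*]$ near $p$. Both $f_0$ and $f_*$ vanish at $p$, and their differentials there are complex linear by continuity. Transversality says that $df_0(p)\ne0$.

Thus $f_0$ is a local diffeomorphism and $f_*/f_0$ has a limit $v$ at $p$. The image of a punctured neighbourhood of $p$ is therefore a graph
$$\{(z,\kappa(z)):|z|>R\},\qquad \kappa(z)\to v\ \text{ as } z\to\infty .$$
If $(z,v)\in X$, then for large $t$ the point $(z+t,\kappa(z+t))$ lies in $X$, hence in $g^{-1}F$. Equivalently, $(z,\kappa(z+t))\in F_{\Gamma gu_t}$. By (1), every limit point of $\Gamma gu_t$ carries $\{v\}$. Take $y=\Gamma gh_{0,v}$. ∎

## 4. Two lemmas on returns

Since $\Gamma\backslash G$ is compact, there is a relatively compact open neighbourhood $B$ of $1\in G$ on which $g\mapsto yg$ is injective for every frame $y$.

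**Lemma 2.** *Suppose that $y_0u_{t_k}=yg_k$, where $y_0,y$ are frames, $t_k\to\infty$ and $g_k\to1$. Then $g_k\infty\neq\infty$ for large $k$.*

*Proof.* Otherwise we may assume that all $g_k$ lie in $P$ and that $s_k=t_{k+1}-t_k\to\infty$. The element $\gamma_k=g_ku_{s_k}g_{k+1}^{-1}$ fixes $y$ and is nontrivial for large $k$. For $r\ge1$, the map $g\mapsto a_r^{-1}ga_r$ contracts $H$ and fixes rotations and dilations. Hence $a_{s_k}^{-1}\gamma_ka_{s_k}\to1$. This nontrivial element fixes $ya_{s_k}$, contradicting the choice of $B$. ∎

**Lemma 3.** *For each $\varepsilon>0$ there is a compact set $K_\varepsilon$ of generic frames with the following property. For every generic frame $y$, every $h\in H\setminus\{1\}$ and every open set $O\supset K_\varepsilon$,*
$$\limsup_{T\to\infty}\tfrac1T\,\bigl|\{t\in[0,T]:yh^{[t]}\notin O\}\bigr|\le\varepsilon .$$

*Proof.* For a subspace $N$, let $D_N(x)=\sinh d(x,N)$. With the usual normalization, this is the length of the component of a unit lift of $x$ orthogonal to the linear span of $N$.

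Let $y=\Gamma g$ and $h=h_{\tau,v}\ne1$. Unit lifts of $h^{[t]}o$ and $a_ro$ are
$$\bigl(1,\ i+t^2(\tau+i|v|^2),\ tv\bigr)\qquad\text{and}\qquad(r^{-1},\ ir,\ 0).$$
Consequently:

- (a) if $g\infty\notin\partial N$, then $D_N(gh^{[t]}o)^2$ is a polynomial in $t$ of degree exactly $4$;
- (b) if $g\infty\in\partial N$, then $D_N(ga_ro)=O(1/r)$.

We use the following estimate, with an absolute constant $C$. If a polynomial $Q$ of degree at most $4$ satisfies $\max_I|Q|=1$ on an interval $I$, then
$$|\{t\in I:|Q(t)|<\rho^2\}|\le C\sqrt\rho\,|I|.\tag{2}$$
Indeed, if this set has measure $\sigma|I|>0$, it contains five points at mutual distances at least $\sigma|I|/5$. Lagrange interpolation then gives $1\le5\rho^2(5/\sigma)^4$.

List the proper periodic subspaces as $N_1,N_2,\dots$, and put $D_j=\min_{\gamma\in\Gamma}D_{\gamma N_j}$. This is a continuous function on $\Gamma\backslash X$. By local finiteness and cocompactness, there is $M_j$ such that each $x\in X$ satisfies $D_N(x)\le1$ for at most $M_j$ translates $N$ of $N_j$.

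Let $y$ be generic. As $N$ runs through the translates of $N_j$, consider the components $I$ of the sets $\{t\in[0,T]:D_N(gh^{[t]}o)\le1\}$. Their total length is at most $M_jT$. At most $M_j$ of them contain $0$, so by (a) none equals $[0,T]$ once $T$ is large. Then $D_N$ attains the value $1$ on each $I$. Summing (2) shows that, for $0<\rho<1$, the set
$$\{t\ge0:D_j(yh^{[t]}o)<\rho\}$$
has upper density at most $CM_j\sqrt\rho$. The same bound holds with $a_ro$ in place of $o$, because $yh^{[t]}a_r=(ya_r)h^{[t/r]}$ and $ya_r$ is generic.

Choose $\rho_j\in(0,1)$ with $\sum_{j,m\ge1}CM_j\sqrt{\rho_j}\,m^{-2}\le\varepsilon$, and set
$$K_\varepsilon=\{y: D_j(ya_{2^m}o)\ge\rho_jm^{-4}\ \text{ for all }j,m\ge1\}.$$
This set is compact, and its frames are generic by (b). By compactness, finitely many of its defining inequalities already imply membership in $O$. Adding the corresponding density bounds proves the lemma. ∎

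Put $K=K_{1/2}$. For a generic frame $y$, the lemma has two consequences.

- **(R1)** The orbit $yu_t$ has a limit point in $K$ as $t\to+\infty$.
- **(R2)** If $h\in H\setminus\{1\}$, $0<a<b$ and $T_k\to\infty$, then there are $s_k\in[a,b]$ such that a subsequence of $yh^{[s_kT_k]}$ converges to a generic frame.

For (R1) take $h=u_1$, so that $h^{[t]}=u_{t^2}$. For (R2) take $\varepsilon<(b-a)/b$.

## 5. Density

By Proposition 1 and (R1), some generic frame carries $\{0\}$. The next proposition therefore completes the proof of the Theorem.

**Proposition 4.** *Let $F\subset X$ be closed and $\Gamma$-invariant. If some generic frame carries $\{0\}$, then $F=X$.*

*Proof.* Let $W\subset\mathbb C^{n-1}$ be a **real** linear subspace of the largest dimension carried by a generic frame. We shall show that $W$ is complex and that $S_W$, in a suitable generic frame, is periodic. This forces $S_W=X$.

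Let $\operatorname{pr}$ be the projection onto the real orthogonal complement $W^\perp$. Let $G_W$ be the stabilizer of $S_W$ in $G$. It contains the group $H_W=\{h_{\tau,v}:v\in W\}$, which contains $U$.

By (R1), a closed $U$-invariant set contains a generic frame if and only if it meets the compact set $K$. So Zorn's lemma gives:

- a set $\Omega$, minimal among the closed $G_W$-invariant sets that contain a generic frame and consist of frames carrying $W$;
- a set $Y$, minimal among the closed $H_W$-invariant subsets of $\Omega$ that contain a generic frame.

Every generic frame of $\Omega$ has dense $G_W$-orbit in $\Omega$, and every generic frame of $Y$ has dense $H_W$-orbit in $Y$. Put
$$E=\{e\in W^\perp:\text{every frame of }Y\text{ carries }e+W\}.$$
This set is closed and contains $0$. Since $H_W$ preserves $S_{e+W}$, a vector $e\in W^\perp$ belongs to $E$ as soon as *one* generic frame of $Y$ carries $e+W$.

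Apply (R1) to a generic frame of $Y$, and then apply Lemma 2. This gives a generic frame $y\in Y$ and elements $g_k\to1$ with
$$yg_k\in Y,\qquad g_k\infty=(z_k,w_k)\neq\infty.\tag{3}$$
Conjugating $\Gamma$ and translating $F$, we assume that $y$ is the identity coset. Thus $F_y=F$.

### Step 1. Maximality of $W$ forbids drift

**Claim.** *Let $q_k:\mathbb C^n\to W^\perp$ be real polynomial maps of degree at most $2$ whose zeros in $X$ lie in $F$. Suppose that $T_k\to\infty$ and*
$$q_k\bigl(h^{[T_k]}(z,w)\bigr)\longrightarrow\operatorname{pr}w-\psi(h)\tag{4}$$
*locally uniformly in $h=h_{\tau,v}\in H_W$ and $(z,w)\in\mathbb C^n$, where $\psi$ is polynomial in $(\tau,v)$. Then $\psi$ is constant.*

Fix $h\in H_W\setminus\{1\}$ and put $e(s)=\psi(h^{[s]})$. Given $0<a<b$, use (R2) to find, along a subsequence, $s_k\to s\in[a,b]$ such that $yh^{[s_kT_k]}$ tends to a generic frame $y^*\in Y$.

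The polynomials $q_k\circ h^{[s_kT_k]}$ have degree at most $2$ and converge to the submersion $\operatorname{pr}w-e(s)$. So every zero of the limit is a limit of their zeros. By (1), $y^*$ carries $e(s)+W$, and hence $e(s)\in E$. Since $a,b$ were arbitrary and $E$ is closed, $e(s)\in E$ for all $s>0$.

Now fix $s>0$ and magnify this curve at $e(s)$. The generic frame $yh_{0,e(s)}a_r$ carries $r^{-1}(E-e(s))+W$, and so does its whole $U$-orbit. By (R1), so does some frame $y_r\in K$. By (1), a limit point of $y_r$ as $r\to0$ carries $\mathbb R e'(s)+W$. This limit point lies in $K$, so it is generic.

Maximality of $W$ gives $e'(s)=0$ for all $s>0$. Hence $\psi(h)=e(1)=e(0)$, which is the value of $\psi$ at the identity. This proves the Claim.

### Step 2. $W$ is complex

Normalize the matrix of $g_k^{-1}$ to have top left entry $1$. The $w$-coordinate of $g_k^{-1}(z,w)$ is $\beta_k/\alpha_k$, where
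$$\alpha_k=1+\lambda_kz+c_k\cdot w,\qquad\beta_k=d_k+zb_k+A_kw .$$
Here $A_k\to\mathrm{Id}$ and $\lambda_k,b_k,c_k,d_k\to0$. The zero set in $X$ of
$$q_k=\operatorname{pr}(\bar\alpha_k\beta_k)$$
is $g_kS_W$, which lies in $F$ by (3).

Up to a scalar, $\alpha_k$ is the Hermitian product with $(1,z_k,w_k)$, namely $(z-\bar z_k)/2i-w\cdot\bar w_k$. Since $\operatorname{Im}z_k=|w_k|^2$, this gives
$$\lambda_k=-1/\bar z_k\ne0,\qquad |c_k|^2=-4\operatorname{Im}\lambda_k .$$
The column $(\lambda_k,\,1+o(1),\,b_k)$ of the matrix represents $g_k^{-1}\infty$. It is therefore a null vector, so $|b_k|^2=O(|\lambda_k|)$.

Put $r_k=|\lambda_k|^{-1/2}\to\infty$. Along a subsequence,
$$r_k^2\lambda_k\to\lambda,\quad r_kb_k\to b,\quad r_kc_k\to c,\qquad|\lambda|=1,\quad|c|^2=-4\operatorname{Im}\lambda .$$
For $h=h_{\tau,v}\in H_W$ write $\zeta=\tau+i|v|^2$. Then $h^{[r]}$ sends the origin $\mathbf 0\in\mathbb C^n$ to $(r^2\zeta,rv)$, so
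$$r_k^{-1}q_k(h^{[r_k]}\mathbf 0)\longrightarrow\Psi(\tau,v):=\operatorname{pr}\Bigl(\overline{(1+c\cdot v+\lambda\zeta)}\,(v+\zeta b)\Bigr).\tag{5}$$

*We first show that $\Psi\equiv0$.* Suppose not, and let
$$\mu_k(T)=\max\bigl\{|q_k(h_{\tau,v}^{[T]}\mathbf 0)|:\ |\tau|\le1,\ v\in W,\ |v|\le1\bigr\}.$$
This is continuous and nondecreasing in $T$. For fixed $T$ it tends to $0$, because $q_k\to\operatorname{pr}w$. By (5), $\mu_k(\delta r_k)\to\infty$ for every $\delta>0$. So for large $k$ there is $T_k$ with
$$\mu_k(T_k)=1,\qquad T_k\to\infty,\qquad T_k/r_k\to0 .$$
The polynomials $h\mapsto q_k(h^{[T_k]}\mathbf 0)$ have bounded degree. A subsequence therefore converges to a polynomial $-\psi$. It vanishes at the identity and has maximum modulus $1$ on the box above, so it is not constant.

Write $h_k=h^{[T_k]}$. For bounded $h$ and $x=(z,w)$, we have $h_k\mathbf 0=(O(T_k^2),O(T_k))$ and $h_kx-h_k\mathbf 0=(O(T_k),w)$. Hence
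$$\alpha_k(h_kx)\to1,\qquad\alpha_k(h_kx)-\alpha_k(h_k\mathbf 0)=O(1/r_k),$$
$$\beta_k(h_k\mathbf 0)=O(T_k),\qquad\beta_k(h_kx)-\beta_k(h_k\mathbf 0)\to w .$$
It follows that $q_k(h_kx)-q_k(h_k\mathbf 0)\to\operatorname{pr}w$. This is (4) with $\psi$ nonconstant, contrary to the Claim.

*We now use $\Psi\equiv0$.* Setting $v=0$ gives $\tau b+\tau^2\bar\lambda b\in W$ for all real $\tau$. So $b$ and $\bar\lambda b$ lie in $W$. If $\lambda$ is not real, then $\mathbb Cb\subset W$. If $\lambda$ is real, then $c=0$. In both cases, the coefficient of $s^3$ in $\Psi(s^2\tau,sv)$ is
$$\operatorname{pr}\bigl(\bar\lambda\bar\zeta v+\overline{c\cdot v}\,\zeta b\bigr)=\operatorname{pr}(\bar\lambda\bar\zeta v).$$
Thus $\bar\lambda(\tau-i|v|^2)v\in W$ for all $v\in W$ and $\tau\in\mathbb R$. For $v\ne0$ these scalars span $\mathbb C$ over $\mathbb R$. Hence $W$ is complex, and $N=S_W$ is a subspace of $X$.

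### Step 3. $N$ is isolated among the subspaces of its dimension contained in $F$

Suppose that subspaces $L_k\subset F$ of that dimension converge to $S_{e+W}$, where $e\in W^\perp$. Write $w'=w-\operatorname{pr}w$. For large $k$, $L_k$ is the zero set of a complex affine map
$$q_k=\operatorname{pr}w-e_k-zb_k-C_kw',\qquad(e_k,b_k,C_k)\to(e,0,0).$$

Suppose that $(b_k,C_k)\ne0$ infinitely often. For those $k$, define $T_k\to\infty$ by $T_k^2|b_k|+T_k\|C_k\|=1$. Along a subsequence, $(T_k^2b_k,T_kC_k)\to(b,C)\ne0$. Then (4) holds with the nonconstant polynomial
$$\psi(h_{\tau,v})=e+(\tau+i|v|^2)b+Cv,$$
contrary to the Claim. Therefore
$$L_k=S_{e_k+W}\ \text{ for large }k,\qquad e_k\to e.\tag{6}$$

Let $e\in E$. By (3), we may apply (6) to $L_k=g_kS_{e+W}$. The boundary of $L_k$ contains $g_k\infty=(z_k,w_k)$, so $\operatorname{pr}w_k=e_k\to e$. The sequence $w_k$ does not depend on $e$. Hence $E$ has only one point, and $E=\{0\}$.

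Finally, let $L_k\subset F$ be any sequence converging to $N$. By (6), the generic frame $y$ carries $e_k+W$ for large $k$. So $e_k\in E=\{0\}$ and $L_k=N$.

### Step 4. $N$ is periodic

If $yg\in\Omega$, then $gN\subset F$. When $g$ is close to $1$, Step 3 gives $g\in G_W$. Therefore the natural injection of
$$M=\Gamma_N\backslash G_W$$
into $\Omega$ is a homeomorphism onto an open subset, with which we identify $M$.

Every generic frame of $\Omega$ has dense $G_W$-orbit, so it lies in the open orbit $M$. In particular $K\cap\Omega$ is a compact subset of $M$. Let $V$ be an open neighbourhood of it that is relatively compact in $M$.

The group $G_W\cong\mathrm P(\mathrm U(1,d)\times\mathrm U(n-d))$, where $d=\dim N$, is unimodular. So Haar measure induces a $G_W$-invariant measure $\operatorname{vol}$ on $M$.

Since $\infty\in\partial N$ is generic, no proper periodic subspace contains $N$. The boundary of each one therefore meets $\partial N$ in a null set. As $G_W$ is transitive on $\partial N$, almost every frame in $M$ is generic.

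Apply Lemma 3 with $h=u_1$, $\varepsilon=1/2$, and $O$ the complement of $\Omega\setminus V$. Fatou's lemma and invariance of the measure give
$$\tfrac12\operatorname{vol}(M)\le\int_M\liminf_{T\to\infty}\frac1T\int_0^T\mathbf 1_V(xu_{t^2})\,dt\;dx\le\operatorname{vol}(V)<\infty .$$

Put $B'=B\cap G_W$. The sets $xB'\subset M$ all have the same positive volume, so a maximal disjoint family $\{x_jB'\}$ is finite. The relatively compact sets $x_jB'B'^{-1}$ cover $M$. Thus $M$ is compact and $N$ is periodic.

Since $\partial N$ contains the generic point $\infty$, we have $N=X$. As $N\subset F$, this proves Proposition 4 and the Theorem. ∎

## 6. A shortcut if Ratner's theorem is granted

Ratner's theorem [Ra, Theorems A and B] says the following in our setting. For every frame $y$ there is a closed connected subgroup $L\supset U$ of $G$ such that $\overline{yU}=yL$, and $(yu_t)_{t\ge0}$ is equidistributed for an $L$-invariant probability measure on $yL$. The Theorem then follows from Proposition 1 and Lemma 2 alone.

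Take $y$ from Proposition 1, and conjugate so that it is the identity coset. Every point of $yL$ is a limit point of $yu_t$, so $L\cdot S_{\{0\}}\subset F$. It suffices to show that $L$ is transitive on $X$.

By Lemma 2, $L$ does not fix $\infty$. So it contains both $U$ and a conjugate of $U$ fixing another boundary point $\eta$. In a suitable basis these are the upper and lower elementary subgroups of $\mathrm{SL}_2(\mathbb R)$. They generate the group $\mathrm{SU}(1,1)$ of the complex line through $\infty$ and $\eta$. Pass to a ball model with coordinates $(z,w)$ in which this line is $\{w=0\}$. Then $L$ contains the rotations $(z,w)\mapsto(e^{2i\theta}z,e^{i\theta}w)$.

The orbit $N=L\cdot\mathbf 0$ is a closed connected submanifold. Its tangent space at $\mathbf 0$ contains $\mathbb C\times0$ and is invariant under these rotations, so it is complex. By homogeneity, $N$ is a complex submanifold. Near $\mathbf 0$ it is a holomorphic graph $w''=\chi(z,w')$ over its tangent space, where $\chi$ vanishes to second order and
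$$\chi(e^{2i\theta}z,e^{i\theta}w')=e^{i\theta}\chi(z,w').$$
Comparing Taylor coefficients gives $\chi=0$, so $N$ is a subspace. It is periodic because $\Gamma\cap L$ is cocompact in $L$, and its boundary contains a generic point. Hence $N=X$. ∎

## References

- **[ADM]** J. Athreya, S. Dyatlov, N. Miller, *Semiclassical measures for complex hyperbolic quotients*, arXiv:2402.06477.
- **[DM]** S. G. Dani, G. A. Margulis, *Limit distributions of orbits of unipotent flows and values of quadratic forms*, Adv. Soviet Math. 16, Part 1 (1993), 91–137.
- **[KM]** V. Koziarz, J. Maubon, *Maximal representations of uniform complex hyperbolic lattices*, Ann. of Math. 185 (2017); arXiv:1506.07274.
- **[KUY]** B. Klingler, E. Ullmo, A. Yafaev, *The hyperbolic Ax–Lindemann–Weierstrass conjecture*, Publ. Math. IHÉS 123 (2016), 333–360.
- **[LM]** F. Labourie, S. Mozes, *The topological Ax–Lindemann theorem for the complex hyperbolic space*, arXiv:2609.06440.
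- **[LO]** M. Lee, H. Oh, *Orbit closures of unipotent flows for hyperbolic manifolds with Fuchsian ends*, arXiv:1902.06621.
- **[Ma]** G. A. Margulis, *Discrete subgroups and ergodic theory*, in Number Theory, Trace Formulas and Discrete Groups (Oslo, 1987), Academic Press, 1989.
- **[MMO]** C. McMullen, A. Mohammadi, H. Oh, *Geodesic planes in hyperbolic 3-manifolds*, Invent. Math. 209 (2017).
- **[Mo]** N. Mok, *Zariski closures of images of algebraic subsets under the uniformization map on finite-volume quotients of the complex unit ball*, Compositio Math. 155 (2019).
- **[Ra]** M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991), 235–280.
- **[Sh]** N. A. Shah, *Closures of totally geodesic immersions in manifolds of constant negative curvature*, in Group Theory from a Geometrical Viewpoint (Trieste, 1990), World Scientific, 1991.
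- **[UY]** E. Ullmo, A. Yafaev, *Hyperbolic Ax–Lindemann theorem in the cocompact case*, Duke Math. J. 163 (2014), 433–463.
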